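\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\def\MI{{\mathcal I}}\def\MR{{\mathcal R}}
\def\MS{{\mathcal S}}\def\MT{{\mathcal T}}
\def\PB{{\mathsf B}}\def\PX{{\mathsf X}}\def\PN{{\mathsf N}}
\def\ZZ{{\mathbb Z}}

\begin{document}
\title{Linear syzygies and levelness of Hibi rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, over any field, the finite distributive lattices whose Hibi ideal is linearly related. The characterization is by two excluded minors of the poset of join-irreducible elements, and it can be tested in polynomial time. In characteristic zero we determine the Green--Lazarsfeld index of every Hibi ring. We also characterize the posets all of whose generalized Hibi rings are level. This disproves a conjecture of Ene, Herzog, Hibi and Saeedi Madani.
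\end{abstract}
\maketitle

\section*{Introduction}

Fix a field $K$, a finite poset $P$ and the distributive lattice $L=\MI(P)$ of its poset ideals. The Hibi ring $K[L]$ is the quotient of $S=K[x_\alpha:\alpha\in L]$ by the ideal $I_L$ generated by the binomials
\[
g_{\alpha\beta}=x_\alpha x_\beta-x_{\alpha\cap\beta}x_{\alpha\cup\beta},\qquad \alpha,\beta\in L \text{ incomparable}.
\]
By \cite{H} it is a normal Cohen--Macaulay domain. Its graded Betti numbers are not known in general, and one would at least like to read off from $P$ how the minimal free resolution begins and how it ends.

The resolution ends with a module generated in one degree precisely when $K[L]$ is level. This property was studied by Miyazaki \cite{M1} and by Ene, Herzog, Hibi and Saeedi Madani \cite{EHHS}, and criteria for it were later given in \cite{M2} and \cite{HKT}. The beginning of the resolution is measured by the {\em Green--Lazarsfeld index}. For a standard graded algebra $R$, with Betti numbers taken over $\Sym(R_1)$, this is
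\[
\ind R=\sup\{p:\ \beta_{ij}(R)=0\text{ for }1\le i\le p\text{ and }j\ne i+1\}.
\]
One says that $K[L]$ has property $N_p$ if $\ind K[L]\ge p$, and that $I_L$ is {\em linearly related} if $N_2$ holds. The main purpose of this paper is to determine the index.

The following was known. Hibi ideals with a linear resolution were classified in \cite{EQR}, and Veer \cite{V1} showed that $N_4$ already forces a linear resolution. Ene \cite[Theorem 3.12]{E} characterized $N_2$ for simple planar lattices; see also \cite{EHH,DM}. Segre products of polynomial rings have $N_3$ in characteristic zero, by Lascoux \cite{La} and Rubei \cite{Ru}. For arbitrary lattices Veer gave necessary conditions for $N_2$ and $N_3$ in \cite{V1}. In \cite{V2} he showed that the Segre product with a polynomial ring preserves $N_2$, and preserves $N_3$ if the polynomial ring has two variables. To our knowledge neither $N_2$ nor $N_3$ had been characterized in general.

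In Section~\ref{minors} we consider the minors of $P$, which arise from convex subposets by contracting connected subsets. Our main result is Theorem~\ref{main}: the ideal $I_L$ is linearly related if and only if neither of the posets $\PB$ and $\PX$ of Figure~\ref{five} is a minor of $P$. Their Hibi rings are complete intersections of two quadrics, so the obvious obstructions are the only ones. The proof rests on a switching argument, similar to a Kempe change in graph coloring, which expresses Koszul relations by linear syzygies.

In Section~\ref{index} we assume that $K$ has characteristic zero. We show that Segre products of arbitrary standard graded algebras preserve $N_3$, and deduce in Theorem~\ref{three} that $K[L]$ has $N_3$ if and only if $P$ contains neither $\PB$ nor $\PN$. Altogether, the index of any Hibi ring is decided by the five posets of Figure~\ref{five}; see Corollary~\ref{all}. Property $N_3$ depends on the characteristic \cite{Ha}, and we do not classify it in positive characteristic.

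The last section concerns the other end of the resolution. For the generalized Hibi rings $\MR_r(P)$ it was shown in \cite[Theorem 5.1]{EHHS} that $K[L]=\MR_2(P)$ is level if $\MR_r(P)$ is level, and the converse was conjectured. In Theorem~\ref{stable} we prove that $\MR_r(P)$ is level for all $r$ if and only if $P$ has a grading with values between $0$ and $\rank P$. The conjecture fails already for $r=3$ and a poset with five elements.

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=1]
\draw (0,0)--(0,1)--(1,0)--(1,1)--cycle;
\draw (2.5,0)--(3.5,1) (3.5,0)--(2.5,1);
\draw (5,0)--(5,1)--(6,0)--(6,1);
\draw (10,0)--(10,1) (11,0)--(11,1);
\foreach \x/\y in {0/0,0/1,1/0,1/1,2.5/0,2.5/1,3.5/0,3.5/1,3/0.5,5/0,5/1,6/0,6/1,7.5/0.5,8/0.5,8.5/0.5,10/0,10/1,11/0,11/1}
 \fill (\x,\y) circle (2pt);
\node at (0.5,-0.5) {$\PB$};
\node at (3,-0.5) {$\PX$};
\node at (5.5,-0.5) {$\PN$};
\node at (8,-0.5) {$\mathsf{1+1+1}$};
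\node at (10.5,-0.5) {$\mathsf{2+2}$};
\end{tikzpicture}
\end{center}
\caption{}\label{five}
\end{figure}

\section{Minors of a poset}\label{minors}

All subposets carry the induced order. Paths and connected components refer to the comparability graph. A subset of $P$ is {\em convex} if it has the form $\tau\setminus\sigma$ with poset ideals $\sigma\subseteq\tau$, and a {\em filter} is the complement of a poset ideal. We write $q\gtrdot p$ if $q$ covers $p$.

Let a convex subset $P'$ of $P$ be partitioned into connected subsets, called blocks. Say that one block is below another if some element of the first is below some element of the second. If the transitive closure of this relation is a partial order, we call the resulting poset $Q$ of blocks a {\em minor} of $P$. Minors correspond to the faces of the order polytope \cite{St}.

A minor of a minor is a minor. Indeed, blocks are convex, a connected convex subset of $Q$ is connected through covering pairs, and every covering pair of $Q$ comes from a comparable pair of $P$.

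If $P'=\tau\setminus\sigma$, we identify $\MI(Q)$ with the sublattice $L'$ of those $\alpha\in L$ for which $\sigma\subseteq\alpha\subseteq\tau$ and $\alpha\setminus\sigma$ is a union of blocks. The {\em multidegree} of a monomial $x_{\alpha_1}\cdots x_{\alpha_k}$ is $(k,f)$, where $f(p)=|\{i:p\in\alpha_i\}|$. By \cite{H}, $I_L$ is spanned by the differences of monomials of equal multidegree. The next lemma is an instance of the principle of combinatorial pure subrings \cite{OHH,EHH}.

\begin{Lemma}\label{monotone}
If $Q$ is a minor of $P$, then $\beta_{ij}(K[\MI(Q)])\le\beta_{ij}(K[L])$ for all $i,j$.
\end{Lemma}

\begin{proof}
Let $(k,f)$ be the multidegree of a monomial in the variables of $L'$. Then $f=k$ on $\sigma$, $f=0$ outside $\tau$, and $f$ is constant on blocks. If $p<q$ and $f(p)=f(q)$, then each ideal occurring in any monomial of multidegree $(k,f)$ contains both or neither of $p,q$. Since blocks are connected, every such monomial involves only variables of $L'$. Hence the Koszul complexes of $K[L]$ and $K[L']$ coincide in this multidegree.
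\end{proof}

\begin{Lemma}\label{induced}
If $\PB$ is a subposet of $P$, then $\PB$ or $\PX$ is a minor of $P$. If $\PN$ is a subposet of $P$, then $\PN$ is a minor of $P$.
\end{Lemma}

\begin{proof}
Let $a,b$ be the minimal and $c,d$ the maximal elements of the subposet. Let $H$ be the convex set of all $z$ which satisfy $z\ge a$ or $z\ge b$, and also $z\le c$ or $z\le d$.

In the case of $\PB$, choose the subposet so that $|H|$ is minimal. Partition $H$ into
\[
\{z\not\ge b\},\quad \{z\not\ge a\},\quad \{z\ge a,b,\ z\not\le d\},\quad \{z\ge a,b,\ z\not\le c\}
\]
and $M=\{a,b\le z\le c,d\}$. The first two sets are ideals of $H$ with least elements $a$ and $b$. The next two are filters of $H$ with greatest elements $c$ and $d$. Two elements in different components of $M$ would form with $a,b$ a copy of $\PB$ with smaller $H$. Hence $M$ is empty or connected, and we obtain the minor $\PB$ or $\PX$, respectively.

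In the case of $\PN$, let $a<c>b<d$ and $a\not<d$. Then
\[
\{z\not\ge b\},\quad \{z\not\ge a,\ z\le c\},\quad \{z\ge a,b\},\quad \{z\not\le c\}
\]
partition $H$ into two ideals with least elements $a,b$ and two filters with greatest elements $c,d$. No element of the first set is below an element of the last, so the minor is $\PN$.
\end{proof}

We call $(a,b;c,d)$ a {\em crossing} of $P$ if the following conditions hold:
\begin{enumerate}
\item[(i)] $a,b$ are incomparable, and $c,d$ are incomparable;
\item[(ii)] the ideal $\sigma$ generated by $a,b$ is disjoint from the filter $\varphi$ generated by $c,d$;
\item[(iii)] each of $a,b$ is joined to each of $c,d$ by a path with no inner vertex in $\sigma\cup\varphi$.
\end{enumerate}

\begin{Lemma}\label{crossing}
The poset $P$ has a crossing if and only if $\PB$ or $\PX$ is a minor of $P$.
\end{Lemma}

\begin{proof}
Given a crossing, take as blocks the components of $P\setminus(\sigma\cup\varphi)$ and the single elements of $\sigma\cup\varphi$. This defines a minor in which the orders on $\sigma$ and on $\varphi$ are unchanged, and in which $a,b<c,d$ by (iii). Now apply Lemma~\ref{induced}.

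Conversely, let $\PB$ or $\PX$ be a minor on the convex set $P'$. Denote its minimal blocks by $A_1,A_2$, its maximal blocks by $C_1,C_2$ and the rest of $P'$ by $M$. Choose $a_i$ minimal in $A_i$ and $c_j$ maximal in $C_j$. These elements are minimal, respectively maximal, in $P'$. Hence $(a_1,a_2;c_1,c_2)$ satisfies (i) and (ii), and $\sigma\cup\varphi$ meets $P'$ only in these four elements. Since $A_i\cup M\cup C_j$ is connected, (iii) follows.
\end{proof}

For example, a poset of rank $1$ whose comparability graph contains a cycle has a crossing: take consecutive vertices $d,a,c,b$ of the cycle with $a,b$ minimal.

\section{Linearly related Hibi ideals}\label{linear}

In this section $K$ is an arbitrary field.

\begin{Theorem}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item[{\em (a)}] $I_L$ is linearly related;
\item[{\em (b)}] neither $\PB$ nor $\PX$ is a minor of $P$;
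\item[{\em (c)}] $P$ has no crossing.
\end{enumerate}
\end{Theorem}

The proof needs two lemmas. The $g_{\alpha\beta}$ form a basis of $V=(I_L)_2$. Let $Z$ be the kernel of the multiplication map $S\otimes_KV\to I_L$. Its component $Z_3\subseteq S_1\otimes V$ consists of the linear syzygies, and (a) means that $Z=SZ_3$. For $g,g'\in V$ we denote by
\[
[g,g']\in Z_4/S_1Z_3
\]
the class of the Koszul relation $g'\otimes g-g\otimes g'$. It is bilinear in $g$ and $g'$. The first lemma is a standard Gr\"obner basis argument; compare \cite{DM,V2}.

\begin{Lemma}\label{stacked}
If $[g_{\alpha\beta},g_{\gamma\delta}]=0$ whenever $\alpha\cup\beta\subseteq\gamma\cap\delta$, then $I_L$ is linearly related.
\end{Lemma}

\begin{proof}
By \cite{H}, the $g_{\alpha\beta}$ form a Gr\"obner basis with initial monomials $x_\alpha x_\beta$. The syzygies of these monomials are generated by linear ones and by the Koszul relations of coprime pairs $x_\alpha x_\beta$, $x_\gamma x_\delta$. If, say, $\alpha$ and $\gamma$ are incomparable, this Koszul relation is a combination of the two linear syzygies linking these monomials to $x_\alpha x_\gamma$. So we need only those pairs in which $\alpha,\beta$ are both comparable with $\gamma,\delta$. After possibly exchanging the two monomials, this means $\alpha\cup\beta\subseteq\gamma\cap\delta$.

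In a syzygy $\sum f_g\otimes g$ of the Gr\"obner basis, the terms that attain the largest of the monomials $\ini(f_g)\ini(g)$ form a syzygy of the initial monomials, its leading part. By induction on that largest monomial, syzygies generate $Z$ as soon as their leading parts generate the syzygies of the initial monomials. The linear generators above are leading parts of elements of $Z_3$, by Buchberger's criterion. The other generators are leading parts of the Koszul relations of $g_{\alpha\beta}$ and $g_{\gamma\delta}$.
\end{proof}

Let $Q$ be a poset which is the disjoint union of three antichains $A$, $M$, $C$, where $A$ and $A\cup M$ are poset ideals. For $U\subseteq A$ and $W\subseteq C$ we consider in the polynomial ring of $\MI(Q)$ the monomials
\[
y_U=x_Ux_{A\setminus U},\qquad z_W=x_{A\cup M\cup W}\,x_{A\cup M\cup(C\setminus W)}.
\]
All $y_U$ have the same multidegree, and so have all $z_W$. Note that
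\begin{equation}\label{complement}
y_U=y_{A\setminus U},\qquad z_W=z_{C\setminus W}.
\end{equation}

\begin{Lemma}\label{switch}
Let $a\in A\setminus U$ and $c\in C\setminus W$. If $a$ and $c$ lie in different components of the subposet $U\cup\{a\}\cup M\cup W\cup\{c\}$, then
\[
[\,y_{U\cup\{a\}}-y_U,\ z_{W\cup\{c\}}-z_W\,]=0.
\]
\end{Lemma}

\begin{proof}
Let $u=(\alpha_1,\dots,\alpha_4)$ and $u'=(\alpha'_1,\dots,\alpha'_4)$ be quadruples of poset ideals whose monomials have the same multidegree. If they agree outside positions $i,j$, we speak of an $ij$-{\em move} from $u$ to $u'$. We attach to it the element
\[
x_{\alpha_k}x_{\alpha_l}\otimes(x_{\alpha_i}x_{\alpha_j}-x_{\alpha'_i}x_{\alpha'_j})\in S_2\otimes V,
\]
where $\{i,j,k,l\}=\{1,2,3,4\}$. This element changes sign when the move is reversed. The sum over a closed sequence of moves lies in $Z_4$. If no move of the sequence uses position $k$, then the sum is $x_{\alpha_k}$ times an element of $Z_3$, and so its class is zero.

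Put $U_0=U$, $U_1=U\cup\{a\}$, $W_0=W$ and $W_1=W\cup\{c\}$. For $s,t\in\{0,1\}$ let
\[
u_{st}=\bigl(U_s,\ \ A\setminus U_s,\ \ A\cup M\cup W_t,\ \ A\cup M\cup(C\setminus W_t)\bigr).
\]
Changing $s$ is a $12$-move and changing $t$ is a $34$-move. With $g=y_{U_0}-y_{U_1}$ and $g'=z_{W_0}-z_{W_1}$, the square $u_{00},u_{10},u_{11},u_{01}$ has the sum
\[
z_{W_0}\otimes g+y_{U_1}\otimes g'-z_{W_1}\otimes g-y_{U_0}\otimes g'=g'\otimes g-g\otimes g'.
\]
Its class is the one in the lemma.

Let $D_1$ be the component of $c$ in $U_1\cup M\cup W_1$, and let $D_0=D_1\setminus\{c\}$. The second entry of $u_{st}$ is contained in the third, with difference $U_s\cup M\cup W_t$. Since $a\notin D_1$, this difference meets $D_1$ in $D_t$, so $D_t$ is a union of its components. Therefore all entries of
\[
u'_{st}=\bigl(U_s,\ \ (A\setminus U_s)\cup D_t,\ \ (A\cup M\cup W_t)\setminus D_t,\ \ A\cup M\cup(C\setminus W_t)\bigr)
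\]
are poset ideals, and passing from $u_{st}$ to $u'_{st}$ is a $23$-move. The third entry of $u'_{st}$ depends neither on $s$ nor on $t$. Thus for the $u'_{st}$, changing $s$ is a $12$-move and changing $t$ is a $24$-move.

The eight quadruples and twelve moves form a cube. Each of the five faces other than our square avoids one of the positions $1$, $3$, $4$, and hence has class zero. The six coherently oriented faces add up to zero, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (b) and (c) are equivalent by Lemma~\ref{crossing}.

(a)$\Rightarrow$(b): The Hibi rings of $\PB$ and $\PX$ are complete intersections of two quadrics. They have $\beta_{24}=1$, and Lemma~\ref{monotone} applies.

(b)$\Rightarrow$(a): We verify the hypothesis of Lemma~\ref{stacked}. Let $\alpha\cup\beta\subseteq\gamma\cap\delta$, and let $A$, $M$ and $C$ be the sets of connected components of
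\[
(\alpha\cup\beta)\setminus(\alpha\cap\beta),\qquad (\gamma\cap\delta)\setminus(\alpha\cup\beta),\qquad (\gamma\cup\delta)\setminus(\gamma\cap\delta),
\]
respectively. They are the blocks of a minor $Q=A\cup M\cup C$ of the kind considered above. No element of $\alpha\setminus\beta$ is comparable with an element of $\beta\setminus\alpha$, so both sets are unions of blocks. The same holds for $\gamma,\delta$. Hence $g_{\alpha\beta}=y_U-y_\emptyset$ and $g_{\gamma\delta}=z_W-z_\emptyset$ for some $U\subseteq A$ and $W\subseteq C$. Linear syzygies for $\MI(Q)$ are linear syzygies for $L$, so we may work with $Q$.

Write $\triangle$ for symmetric difference. For $A'\subseteq A$ and $C'\subseteq C$ set
\[
\Delta_{A',C'}(U,W)=[\,y_{U\triangle A'}-y_U,\ z_{W\triangle C'}-z_W\,].
\]
Call $(a,c)\in A\times C$ {\em null} if $\Delta_{\{a\},\{c\}}(U,W)=0$ for all $U$ and $W$. Changing one element at a time and using bilinearity, we get
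\begin{equation}\label{telescope}
\Delta_{A',C'}(U,W)=\sum_{a\in A',\ c\in C'}\Delta_{\{a\},\{c\}}(U\triangle A'_{<a},\ W\triangle C'_{<c}).
\end{equation}
Here $A'$ and $C'$ are enumerated arbitrarily, and $A'_{<a}$, $C'_{<c}$ denote the sets of preceding elements. So it suffices to show that every pair is null.

We first attach a forest to $Q$. By Lemma~\ref{induced}, no $m\in M$ has two elements below it and two elements above it. Start with one block for each element of $A\cup C$, and distribute the elements $m\in M$ as follows.
\begin{itemize}
\item If exactly one element $a$ is below $m$, put $m$ into the block of $a$.
\item If at least two elements are below $m$ and some $c$ is above $m$, put $m$ into the block of this unique $c$.
\item Every other $m$ is minimal or maximal in $Q$, and forms its own block.
\end{itemize}
The blocks of the elements of $A$ and of the minimal $m$ are poset ideals; call them lower blocks. The remaining blocks are filters; call them upper blocks. We obtain a minor $F$ of rank at most $1$, each of whose edges joins a lower to an upper block. By (b) and the example after Lemma~\ref{crossing}, the graph $F$ is a forest. Each block contains at most one element of $A\cup C$. We write $\bar p$ for the block of $p$.

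Now fix $(a,c)\in A\times C$.

\medskip
Case 1. Suppose that $\bar a$ and $\bar c$ are not adjacent in $F$. Up to sign, we need only consider $\Delta_{\{a\},\{c\}}(U,W)$ with $a\notin U$ and $c\notin W$. If $\bar a,\bar c$ lie in different components of $F$, then Lemma~\ref{switch} applies at once.

Otherwise the path in $F$ from $\bar a$ to $\bar c$ has odd length at least $3$. Choose an edge $e$ of this path containing neither $\bar a$ nor $\bar c$. Let $a'$ be the element of $A$ in the lower block of $e$, and $c'$ the element of $C$ in its upper block, as far as these exist. Since $M$ is an antichain, every comparable pair between these two blocks involves $a'$ or $c'$. Every walk in $F$ from $\bar a$ to $\bar c$ uses $e$. Hence every path in $Q$ from $a$ to $c$ passes through $a'$ or $c'$.

By (\ref{complement}), replacing $U$ by its complement in $A\setminus\{a\}$ only changes the sign of $y_{U\cup\{a\}}-y_U$. So we may assume that $a'\notin U$, and likewise that $c'\notin W$. Then Lemma~\ref{switch} applies, and $(a,c)$ is null.

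\medskip
Case 2. Suppose that $\bar a$ and $\bar c$ are joined by an edge $e$. Let $F_1$ be the component of $\bar a$ in $F-e$, and let $F_2$ be the rest of $F-e$. Decompose $A=A_1\cup A_2$ and $C=C_1\cup C_2$ accordingly, so that $a\in A_1$ and $c\in C_2$. The only edge between $F_1$ and $F_2$ is $e$. By Case~1, all pairs in $A_2\times C_1$ are null, and so are all pairs in $A_1\times C_2$ other than $(a,c)$. We apply (\ref{telescope}) with $a$ and $c$ enumerated first, then (\ref{complement}), and then (\ref{telescope}) again:
\[
\Delta_{\{a\},\{c\}}(U,W)=\Delta_{A_1,C_2}(U,W)=\Delta_{A_2,C_1}(U,W)=0.
\]
Thus $(a,c)$ is null in this case as well.
\end{proof}

\begin{Corollary}
Whether $I_L$ is linearly related does not depend on $K$, and it can be decided in $O(|P|^6)$ steps. The Segre product of two Hibi rings has $N_2$ if and only if both factors have.
\end{Corollary}

\begin{proof}
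Testing whether a quadruple is a crossing takes $O(|P|^2)$ steps. Segre products correspond to disjoint unions of posets, and $\PB$ and $\PX$ are connected.
\end{proof}

Contractions cannot be avoided in Theorem~\ref{main}. Let $P$ be the poset of rank $1$ whose comparability graph is a cycle of length $2n$. It has a crossing. Every proper subposet is a disjoint union of zigzags, and so are its minors. Hence no finite list of forbidden subposets characterizes $N_2$.

\section{The Green--Lazarsfeld index}\label{index}

Throughout this section $K$ has characteristic zero. The implication (a)$\Rightarrow$(d) of the next theorem also follows from the results of Veer \cite{V1}; the new point is its converse.

\begin{Theorem}\label{three}
The following conditions are equivalent:
\begin{enumerate}
\item[{\em (a)}] $\ind K[L]\ge3$;
\item[{\em (b)}] none of $\PB$, $\PX$, $\PN$ is a minor of $P$;
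\item[{\em (c)}] neither $\PB$ nor $\PN$ is a subposet of $P$;
\item[{\em (d)}] $P$ is obtained from the empty poset by repeatedly taking disjoint unions and adjoining a least or a greatest element.
\end{enumerate}
\end{Theorem}

We first extend the results of \cite{Ru} and \cite{V2} on Segre products to arbitrary algebras. We write $*$ for the Segre product of graded algebras and of graded modules.

\begin{Lemma}\label{segre}
Let $R$ and $R'$ be standard graded $K$-algebras of index at least $3$. Then $R*R'$ has index at least $3$.
\end{Lemma}

\begin{proof}
Put $E=R_1$, $E'=R'_1$, $T=\Sym E$ and $T'=\Sym E'$. Let $G$ and $G'$ be the minimal free resolutions of $R$ over $T$ and of $R'$ over $T'$. In each degree, $G*G'$ is a tensor product of complexes of vector spaces. So its total complex is a resolution of $R*R'$ by modules over $\Sym(E\otimes E')$, the ring over which we now take $\Tor$. By the associated spectral sequence it is enough to show that
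\[
\Tor_q(G_i*G'_{i'},K)_d=0\quad\text{if } i+i'+q\le3\text{ and } d\ge i+i'+q+2.
\]
If $q=3$, then $i=i'=0$. The ring $T*T'$ is defined by the $2$-minors of a generic matrix and has index at least $3$ by Lascoux's resolution \cite{La}. So let $q\le2$.

By hypothesis $G_i$ is a direct sum of copies of $T(-j)$, where $j=0$ if $i=0$ and $j=i+1$ otherwise. Define $j'$ likewise, and set $m=d-j$ and $n=d-j'$. From $j\le i+1$ and $j\le 2i$, and the same inequalities for $j'$, we get
\begin{equation}\label{range}
m\ge q+1,\qquad n\ge q+1,\qquad m+n\ge 2q+4\ge3q+2.
\end{equation}
In degree $d$, the Koszul complex of $T(-j)*T'(-j')$ has the $q$th term
\[
\textstyle\bigwedge^q(E\otimes E')\otimes\Sym^{m-q}E\otimes\Sym^{n-q}E'.
\]
Its homology is a sum of products of Schur functors of degrees $m$ and $n$ in $E$ and $E'$. It therefore vanishes if its multilinear weight space vanishes for $\dim E=m$ and $\dim E'=n$. As observed by Reiner and Roberts \cite{RR}, this weight space is $\widetilde H_{q-1}(\Delta_{m,n};K)$. Here $\Delta_{m,n}$ is the chessboard complex, whose faces are the placements of non-attacking rooks on an $m\times n$ board. By \cite{BLVZ} it is $(\nu-2)$-connected, where
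\[
\nu=\min\{m,\ n,\ \lfloor(m+n+1)/3\rfloor\}.
\]
By (\ref{range}) we have $\nu\ge q+1$, and the homology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
(a)$\Rightarrow$(b): The poset $\PN$ is pure, so its Hibi ring is Gorenstein \cite{H}. It has codimension $3$ and $h$-vector $(1,3,1)$, whence $\beta_{35}=1$. Now use Lemma~\ref{monotone} and Theorem~\ref{main}.

(b)$\Rightarrow$(c) is Lemma~\ref{induced}.

(c)$\Rightarrow$(d): By induction it suffices to show that a nonempty connected $P$ has a least or a greatest element. Suppose not. The minimal and the maximal elements induce a bipartite graph with at least two vertices on each side. It is connected, since the peaks of a zigzag path may be replaced by maximal elements and its valleys by minimal elements. Hence it contains a path with three edges. The vertices of this path form $\PN$ or $\PB$, a contradiction.

(d)$\Rightarrow$(a): Adjoining a least or greatest element adjoins a free variable to the Hibi ring, and disjoint unions are covered by Lemma~\ref{segre}.
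\end{proof}

We can now list the values of the index. The absence of finite values above $3$ is due to Veer \cite{V1}; we include the short argument.

\begin{Corollary}\label{all}
The index of $K[L]$ is given by the first line that applies:
\[
\ind K[L]=\begin{cases}
1,&\text{if $\PB$ or $\PX$ is a minor of $P$},\\
2,&\text{if $\PN$ is a minor of $P$},\\
3,&\text{if $\mathsf{1+1+1}$ or $\mathsf{2+2}$ is a minor of $P$},\\
\infty,&\text{otherwise}.
\end{cases}
\]
\end{Corollary}

\begin{proof}
The Hibi rings of $\mathsf{1+1+1}$ and $\mathsf{2+2}$ are Gorenstein of codimension $4$ with $h$-vector $(1,4,1)$, so they have $\beta_{46}=1$. Together with Lemma~\ref{monotone} and Theorems~\ref{main} and~\ref{three}, this gives the first three lines.

In the remaining case, remove least and greatest elements as long as possible. By Theorem~\ref{three}(d), what is left is empty or disconnected. If it is disconnected, it consists of two chains, because antichains are convex and $\mathsf{1+1+1}$ is excluded. One of the chains is a single point, because $\mathsf{2+2}$ is excluded. So $I_L$ is zero or the ideal of maximal minors of a generic matrix with two rows, and its resolution is linear.
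\end{proof}

Some hypothesis on $K$ is needed here. By Hashimoto \cite{Ha}, the Hibi ring of two disjoint chains with four elements each fails $N_3$ in characteristic $3$.

\section{Level generalized Hibi rings}\label{generalized}

Let $P$ be nonempty and $r\ge2$. By \cite[Theorem 4.3]{EHM}, the generalized Hibi ring $\MR_r(P)$ is the Hibi ring of the product $P_r=P\times[r-1]$ of $P$ with the chain $1<\dots<r-1$. We call $P\times\{i\}$ the $i$th {\em layer}.

We use the description of the canonical module from \cite{H}, in the notation of \cite{EHHS}. Let $\hat P=P\cup\{-\infty,\infty\}$. Denote by $\MS(\hat P)$ the set of order reversing functions $v\colon\hat P\to\ZZ_{\ge0}$ with $v(\infty)=0$, and by $\MT(\hat P)$ the subset of strictly order reversing ones. These sets index the monomials of $K[L]$ and of its canonical module. Multiplication corresponds to addition, and $v$ has degree $v(-\infty)$. The least degree in $\MT(\hat P)$ is $\rank P+2$. Hence $\MR_r(P)$ is level if and only if its canonical module is generated in degree $\rank P+r$.

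\begin{Theorem}\label{stable}
The following conditions are equivalent:
\begin{enumerate}
\item[{\em (a)}] $\MR_r(P)$ is level for all $r\ge2$;
\item[{\em (b)}] $\MR_r(P)$ is level for some $r>|P|^2$;
\item[{\em (c)}] there is a map $\rho\colon P\to\{0,\dots,\rank P\}$ with $\rho(q)=\rho(p)+1$ whenever $q\gtrdot p$.
\end{enumerate}
\end{Theorem}

Consider walks in the Hasse diagram of $P$, with repetitions allowed. Each step is an ascent or a descent. The {\em gain} of a walk is the number of its ascents minus the number of its descents. Zigzags of this kind also underlie the criteria of \cite{M2} and \cite{HKT}, where they are subject to further conditions. The point of the next lemma is that the layers of $P_r$ make such conditions unnecessary. For $r=2$ it gives \cite[Theorem 4.1]{EHHS}.

\begin{Lemma}\label{walk}
If $P$ has a walk of gain $h$ with at most $r-1$ descents, then the canonical module of $\MR_r(P)$ has a minimal generator of degree at least $h+r$.
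\end{Lemma}

\begin{proof}
There are only finitely many walks with at most $r-1$ descents, and we may assume that our walk $w$ has maximal gain among them. We lift $w$ to a walk $p_0,\dots,p_m$ in $P_r$. Start in layer $1$ and copy the steps of $w$. After each descent move up one layer, if possible, and at the end move up to layer $r-1$. Then every layer contains at most one descent. Let $h_j$ be the gain of $p_0,\dots,p_j$, so that $h_m=h+r-2$.

For $p\le q$, let $d(p,q)$ be the maximal length of a chain from $p$ to $q$. We claim that
\begin{equation}\label{shortcut}
d(p_j,p_l)\le h_l-h_j\qquad\text{whenever } p_j\le p_l.
\end{equation}
Write $p_j=(p,i)$ and $p_l=(q,i')$, so that $d(p_j,p_l)=d(p,q)+i'-i$.

Suppose first that $j\le l$. The corresponding part of $w$ has gain $h_l-h_j-(i'-i)$. This is at least $d(p,q)$, since otherwise replacing that part by a longest chain would increase the gain of $w$.

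Now suppose that $j>l$. Then $i=i'$, and the walk from $p_l$ to $p_j$ contains exactly one descent $p_t\gtrdot p_{t+1}$. Thus $p_{t+1}\le p_j\le p_l\le p_t$, and both $p_j$ and $p_l$ belong to $\{p_t,p_{t+1}\}$. It follows that
\[
h_j-h_l=d(p_l,p_t)-1+d(p_{t+1},p_j)=-d(p_j,p_l).
\]
This proves (\ref{shortcut}).

Choose a large integer $N$, let $\depth(p)=d(p,\infty)$, and put
\[
v(p)=\max\bigl(\{\depth(p)\}\cup\{N-h_l+d(p,p_l):\ p_l\ge p\}\bigr)\qquad\text{for }p\in P_r.
\]
With $v(\infty)=0$ and $v(-\infty)$ large, we have $v\in\MT(\hat P_r)$. By (\ref{shortcut}), $v(p_j)=N-h_j$ for all $j$. Let $v'\in\MT(\hat P_r)$ be a minimal generator with $v-v'\in\MS(\hat P_r)$. For every edge $q\gtrdot p$ of the lifted walk,
\[
1\le v'(p)-v'(q)\le v(p)-v(q)=1.
\]
Hence $v'(p_0)-v'(p_m)=h_m$, and $v'(-\infty)\ge h_m+2=h+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
(a)$\Rightarrow$(b) is clear.

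(b)$\Rightarrow$(c): By Lemma~\ref{walk}, every walk with at most $|P|^2$ descents has gain at most $\rank P$. A cycle of nonzero gain, traversed $|P|$ times in the appropriate direction, would violate this. So all closed walks have gain zero, and there is a function $\rho$ such that every walk from $p$ to $q$ has gain $\rho(q)-\rho(p)$. Normalize $\rho$ to have minimum $0$ on each component. Two elements of a component are joined by a walk with fewer than $|P|$ steps, so $\rho\le\rank P$.

(c)$\Rightarrow$(a): The function $(p,i)\mapsto\rho(p)+i-1$ shows that $P_r$ satisfies (c) as well. So it suffices to show that $K[L]$ is level. Let $v\in\MT(\hat P)$ with $v(-\infty)\ge\rank P+3$. Since $v+\rho$ is order reversing on $P$, the set
\[
\alpha=\{p\in P:\ v(p)+\rho(p)\ge\rank P+2\}
\]
is a poset ideal. Let $u\in\MS(\hat P)$ be the indicator function of $\alpha\cup\{-\infty\}$. We check that $v(p)-v(q)\ge2$ for each covering pair $q\gtrdot p$ of $\hat P$ with $u(p)=1$ and $u(q)=0$. If $p,q\in P$, this follows from $v(p)+\rho(p)>v(q)+\rho(q)$. If $q=\infty$, it follows from $\rho(p)\le\rank P$. If $p=-\infty$, it follows from $v(q)\le\rank P+1$. Hence $v-u\in\MT(\hat P)$, and $v$ is not a minimal generator.
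\end{proof}

Miyazaki's sufficient condition for levelness \cite{M1} is the special case of (c) in which $\rho$ is constant on the minimal elements or constant on the maximal elements. We conclude with the counterexample announced in the introduction.

\begin{Corollary}
There is a poset $P$ with five elements such that $K[\MI(P)]$ is level, but $\MR_r(P)$ is not level for any $r\ge3$.
\end{Corollary}

\begin{proof}
Let $P$ consist of the chains $a<b$ and $c<d<e$ with the additional relations $a<e$ and $c<b$. This is a butterfly poset whose shorter chain has two elements, so $K[\MI(P)]$ is level by \cite[Theorem 4.6]{EHHS}. The walk $c,d,e,a,b,c,d,e$ has two descents and gain $3>\rank P$. Now apply Lemma~\ref{walk}.
\end{proof}

\end{document}
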